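# Bounding flavor violating $\mu\mu tc$ operators through $t\bar t$ and $c\bar c$ production at the muon collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing muon collider projections for the four-Fermi $\mu\mu tc$ operators rely on the $tc$ rate, which is quadratic in the couplings. We obtain stronger limits, linear in the couplings, when the operators come from any number of scalar or vector leptoquarks of a common fermion number. A sharp inequality bounds all eight complex $tc$ couplings together by the shifts in the $t\bar t$ and $c\bar c$ rates. We evaluate it analytically at 10 TeV and 10 ab$^{-1}$, including electroweak double logarithms and flavor misidentification. With statistical errors only, the 95% CL reach is 235, 206 and 146 TeV for three vector operators. The corresponding couplings are 3.9, 3.0 and 1.5 times smaller than in the strongest direct projection known to us. The tensor reach is 440 or 243 TeV, depending on the fermion number. We also quantify how the limits weaken when the assumption on the mediators is relaxed.

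## 1 Introduction

Heavy new physics can be described by the dimension-six operators of the Standard Model Effective Field Theory (SMEFT). Four-Fermi operators give amplitudes that grow with $s$, so a multi-TeV muon collider is well suited to test the $\mu\mu tc$ interaction.

Bhattacharya, Jahedi, Nandi and Sarkar [1] studied $\mu^+\mu^-\to tc$ with flavor constrained benchmarks and optimal observables. At 10 TeV and 10 ab$^{-1}$, their $5\sigma$ reach is $3.14\times10^{-4}$ TeV$^{-2}$ for a vector coupling and $8.39\times10^{-5}$ TeV$^{-2}$ for the tensor coupling. Their tensor benchmark requires 18 ab$^{-1}$. Related studies are [2–4].

Two later works improved the treatment. Glioti, Marzocca and Wulzer [5] combined flavor tagging with resummed electroweak radiation and found a reach of order 100 TeV for flavor changing operators. Airen and Franceschini [6] used leptonic top decays and a boosted decision tree. They obtained $7\times10^{-5}$ TeV$^{-2}$ at 95% CL for three vector couplings, the strongest direct projection known to us.

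The $tc$ amplitude has no tree-level SM counterpart to interfere with. A background limited bound on the coupling therefore improves only as the fourth root of the luminosity.

We avoid this limitation by combining two known ideas:

- **Sum rules.** In broad classes of models, flavor violating couplings are bounded by flavor conserving ones. Remmen and Rodd [7] established this at dimension six; see also [8, 9]. Altmannshofer et al. [10, 11] applied $|C^{tc}|^2\le C^{tt}C^{cc}$ to rare top decays, using present data and vector operators with right-handed quarks.
- **Interference.** Leptoquark exchange interferes with SM quark pair production, and this is a strong probe of individual leptoquarks at a muon collider [12, 13].

These ideas alone do not give a global bound, because a measured rate sums over helicity amplitudes whose shifts could cancel. We identify when they cannot cancel and derive the optimal joint inequality for vector, scalar and tensor couplings. We then construct one observable that tests all of them. To our knowledge, this inequality and the resulting limits are new. The limits are conditional on the mediators, and we do not improve the direct limit for completely arbitrary new physics.

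Section 2 defines the couplings and Section 3 derives the inequality. Section 4 computes the event rates. Section 5 gives the optimal observable and the sensitivities. Section 6 relaxes the assumptions, and Section 7 concludes.

## 2 Phenomenological framework

In the mass basis, with $i,j\in\{t,c\}$, the contact interactions are

$$
\begin{aligned}
\mathcal L={}&\sum_{X,Y=L,R}\mathcal V^{ij}_{XY}(\bar\mu\gamma^\alpha P_X\mu)(\bar u_i\gamma_\alpha P_Yu_j)\\
&+\Big[\mathcal S^{ij}(\bar\mu P_R\mu)(\bar u_iP_Ru_j)+\mathcal T^{ij}(\bar\mu\sigma^{\alpha\beta}P_R\mu)(\bar u_i\sigma_{\alpha\beta}P_Ru_j)+{\rm h.c.}\Big].
\end{aligned}\tag{2.1}
$$

Absorbing $1/\Lambda^2$ into the Warsaw basis coefficients,

$$
\begin{gathered}
\mathcal V_{LL}=C^{(1)}_{lq}-C^{(3)}_{lq},\quad \mathcal V_{LR}=C_{lu},\quad \mathcal V_{RL}=C_{qe},\quad \mathcal V_{RR}=C_{eu},\\
\mathcal S=-C^{(1)}_{lequ},\qquad \mathcal T=-C^{(3)}_{lequ}.
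\end{gathered}\tag{2.2}
$$

The $\mathcal V_{XY}$ are Hermitian flavor matrices. There are eight complex flavor violating couplings: the four $\mathcal V^{tc}_{XY}$, together with $\mathcal S^{tc},\mathcal S^{ct},\mathcal T^{tc},\mathcal T^{ct}$.

Define $\tau_\pm=2\mathcal T\mp\mathcal S/2$. The couplings in Eq. (2.1) are then equivalent to two Hermitian $4\times4$ matrices,

$$
G_+=\begin{pmatrix}\mathcal V_{LL}&\tau_+\\ \tau_+^\dagger&\mathcal V_{RR}\end{pmatrix},\qquad
G_-=\begin{pmatrix}\mathcal V_{RL}&\tau_-\\ \tau_-^\dagger&\mathcal V_{LR}\end{pmatrix}.\tag{2.3}
$$

The blocks are labelled by quark chirality, and each is a $2\times2$ flavor matrix.

## 3 Positivity constraints

### 3.1 Leptoquark contributions

The tree-level sources of Eq. (2.1) are classified in [14]. Apart from terms suppressed by the muon Yukawa coupling, they are leptoquarks, color-singlet vectors (which generate only $\mathcal V$), and colorless scalar doublets (which generate only $\mathcal S$). In particular, a tree-level tensor coupling requires the leptoquark $S_1$ or $R_2$. We use the names and the fermion number $F=|3B+L|$ of [15].

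The standard matching is reproduced in Appendix A. It shows that each leptoquark adds a rank-one matrix to exactly one of $G_\pm$:

| | Contribution to $G_+$ | Contribution to $G_-$ |
|---|---|---|
| $F=2$ | $+vv^\dagger$ from the scalars $S_1,S_3$ | $+vv^\dagger$ from the vectors $V_2,\tilde V_2$ |
| $F=0$ | $-vv^\dagger$ from the vectors $U_3,\tilde U_1$ | $-vv^\dagger$ from the scalar $R_2$ |

*Table 1. For $S_1$ and $R_2$, the vector $v\in\mathbb C^4$ is arbitrary. For the others, it is arbitrary within one quark chirality. The remaining leptoquarks do not couple muons to up-type quarks.*

Until Section 6 we assume:

> **(A)** $G_+$ and $G_-$ are both positive semidefinite or both negative semidefinite.

By Table 1, (A) holds for any set of heavy leptoquarks with a common $F$, whatever their number, spins, masses, flavor structure and phases. This includes every model with a single type of leptoquark.

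### 3.2 A sharp bound on the flavor violating couplings

Let $k_{XY}$ be positive weights, to be fixed in Section 4. For $i=t,c$, define

$$
y_i^+=s\big|k_{LL}\mathcal V^{ii}_{LL}+k_{RR}\mathcal V^{ii}_{RR}\big|,\qquad
y_i^-=s\big|k_{RL}\mathcal V^{ii}_{RL}+k_{LR}\mathcal V^{ii}_{LR}\big|,\tag{3.1}
$$

and $y_i=y_i^++y_i^-$. Collect the flavor violating couplings in

$$
\begin{aligned}
B_+&=s\begin{pmatrix}k_{LL}\mathcal V^{tc}_{LL}&\sqrt{k_{LL}k_{RR}}\,\tau_+^{tc}\\ \sqrt{k_{LL}k_{RR}}\,\tau_+^{ct*}&k_{RR}\mathcal V^{tc}_{RR}\end{pmatrix},\\[4pt]
B_-&=s\begin{pmatrix}k_{RL}\mathcal V^{tc}_{RL}&\sqrt{k_{RL}k_{LR}}\,\tau_-^{tc}\\ \sqrt{k_{RL}k_{LR}}\,\tau_-^{ct*}&k_{LR}\mathcal V^{tc}_{LR}\end{pmatrix}.
\end{aligned}\tag{3.2}
$$

The trace norm of a matrix is the sum of its singular values. For a $2\times2$ matrix it equals

$$
\|B\|_1=\sqrt{{\rm tr}\,B^\dagger B+2|\det B|}.\tag{3.3}
$$

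**Under (A), the couplings obey**

$$
\boxed{\;\mathcal N\equiv\|B_+\|_1+\|B_-\|_1\le\sqrt{y_t\,y_c}\;}\tag{3.4}
$$

*Proof.* Multiply each row and each column of $G_+$ by $\sqrt{sk_{LL}}$ or $\sqrt{sk_{RR}}$, according to its chirality. The result is still semidefinite, so it equals $\pm\sum_nv_nv_n^\dagger$ for some vectors $v_n$. Split $v_n$ into its top components $p_n\in\mathbb C^2$ and charm components $q_n\in\mathbb C^2$. Then

$$
y_t^+=\sum_n|p_n|^2,\qquad y_c^+=\sum_n|q_n|^2,\qquad B_+=\pm\sum_np_nq_n^\dagger .
$$

Since $\|pq^\dagger\|_1=|p||q|$, the triangle and Cauchy–Schwarz inequalities give

$$
\|B_+\|_1\le\sum_n|p_n||q_n|\le\sqrt{y_t^+y_c^+}.\tag{3.5}
$$

The same argument applies to $G_-$. Cauchy–Schwarz also gives $\sqrt{y_t^+y_c^+}+\sqrt{y_t^-y_c^-}\le\sqrt{y_ty_c}$, which completes the proof. ∎

*The bound is attained for every ratio $y_t/y_c$.* For each block, take a singular value decomposition $\pm B=\sum_{n=1}^2b_ne_nf_n^\dagger$, with the sign set by $F$. For any $\lambda>0$, choose

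$$
p_n=\lambda\sqrt{b_n}\,e_n,\qquad q_n=\lambda^{-1}\sqrt{b_n}\,f_n .
$$

This gives $y_t=\lambda^2\mathcal N$ and $y_c=\lambda^{-2}\mathcal N$.

These vectors correspond to actual leptoquarks. For $F=2$, two copies of $S_1$ realize any $B_+$, while $B_-$ is diagonal and is realized by $V_2$ and $\tilde V_2$. For $F=0$, the same roles are played by $R_2$ for $B_-$ and by $U_3,\tilde U_1$ for $B_+$.

The matrix fact underlying Eq. (3.5) is the semidefinite characterization of the trace norm [16]. For a single vector operator, Eq. (3.4) reduces to the inequality of [7, 10].

## 4 Collider analysis

We take unpolarized beams, $\sqrt s=10$ TeV and $\mathfrak L=10$ ab$^{-1}$, and neglect fermion masses. The acceptance and tagging probabilities are those of [5]. All results are analytic, and no simulation is used.

### 4.1 Production cross-sections

Let $z$ be the cosine of the angle between the $\mu^-$ and the outgoing quark. Summing the squared helicity amplitudes for $u_i\bar u_j$ gives

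$$
\begin{aligned}
\frac{d\sigma}{dz}=\frac{3s}{128\pi}\Big\{&\big(|A_{LL}|^2+|A_{RR}|^2\big)(1+z)^2+\big(|A_{LR}|^2+|A_{RL}|^2\big)(1-z)^2\\
&+\big|\tau_+^{ij}(1+z)-\tau_-^{ij}(1-z)\big|^2+\big|\tau_+^{ji}(1+z)-\tau_-^{ji}(1-z)\big|^2\Big\},
\end{aligned}\tag{4.1}
$$

where $A_h=\mathcal V_h^{ij}-\delta_{ij}a_h/s$ and $h$ runs over the four chirality pairs. For $i\ne j$, the integral agrees with Eq. (5) of [4]. The closed formula in [1] is four times our $t\bar c+\bar tc$ result for vector and tensor couplings. We quote the reach of [1] as printed, without rescaling it.

SM gauge exchange gives $a_h=-(g^2T_3^\mu T_3^q+g'^2Y_\mu Y_q)$. For up-type quarks,

$$
a_{LL}=\frac{g^2}4+\frac{g'^2}{12},\qquad a_{RR}=\frac{2g'^2}3,\qquad a_{LR}=\frac{g'^2}3,\qquad a_{RL}=\frac{g'^2}6 .\tag{4.2}
$$

All four are positive. Under (A), therefore, no cancellation between helicities is possible: $F=0$ exchange always interferes constructively and $F=2$ exchange always destructively.

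We use exclusive events, in which massive electroweak bosons and hard photons are vetoed. At double logarithmic accuracy, the veto multiplies each helicity cross-section by a factor that depends only on the four external legs [17, 18]:

$$
\Delta_h=\exp\Big[-\frac{\log^2(s/m_W^2)}{16\pi^2}\sum_{\rm legs}\big(g^2T(T+1)+g'^2Y^2\big)\Big].\tag{4.3}
$$

The signs of the interference terms are thus preserved. For the $\tau_\pm$ terms the factor is $\Delta_\tau=\sqrt{\Delta_{LL}\Delta_{RR}}$.

With the acceptance $|z|<z_0=\cos20^\circ$, define

$$
N_0=\frac{\mathfrak L}{16\pi s}\,\frac{3z_0+z_0^3}{4}=7.07\times10^5 .
$$

The SM yield per flavor is $N_0\sum_h\Delta_ha_h^2$. To first order in the couplings, the $t\bar t$ and $c\bar c$ yields shift by

$$
\delta N_i=-s\sum_hk_h\mathcal V_h^{ii},\qquad k_h=2N_0\,a_h\Delta_h .\tag{4.4}
$$

With these weights in Eq. (3.1), $\delta N_i=+y_i$ for $F=0$ and $\delta N_i=-y_i$ for $F=2$. The right side of Eq. (3.4) is therefore measurable.

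| $h$ | $LL$ | $RR$ | $LR$ | $RL$ |
|---|---|---|---|---|
| $a_h$ (up) | 0.1157 | 0.0853 | 0.0427 | 0.0213 |
| $\Delta_h$ (up) | 0.456 | 0.804 | 0.621 | 0.591 |
| $k_h/10^4$ | 7.46 | 9.70 | 3.75 | 1.78 |
| $a_h$ (down) | −0.0943 | −0.0427 | −0.0213 | 0.0213 |
| $\Delta_h$ (down) | 0.456 | 0.846 | 0.653 | 0.591 |

*Table 2. Inputs for $g^2=0.42$, $g'^2=0.128$ and $m_W=80.4$ GeV.*

The SM yields are $N_t=N_c=9442$, $N_b=4358$ and $N_j=18158$, where $j$ now denotes the sum of $u,d,s$.

### 4.2 Signal and background processes

Each jet is tagged with the following probabilities [5]:

| True flavor | $t$ tag | $b$ tag | $c$ tag | $j$ tag |
|---|---|---|---|---|
| $t$ | 0.60 | 0.30 | 0 | 0 |
| $b$ | 0.04 | 0.80 | 0.10 | 0.06 |
| $c$ | 0.04 | 0.10 | 0.50 | 0.36 |
| $u,d,s$ | 0.04 | 0.01 | 0.02 | 0.93 |

As in [5], the two jets are tagged independently and the backgrounds are the other quark pairs. Table 3 lists the resulting counts. They agree within 4% with all eight exclusive cross-sections in Table 1 of [5].

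| Tags | $tt$ | $tb$ | $tc$ | $tj$ | $bb$ | $bc$ | $bj$ | $cc$ | $cj$ | $jj$ |
|---|---|---|---|---|---|---|---|---|---|---|
| SM count $n$ | 3450 | 3768 | 442 | 1644 | 3735 | 1649 | 1436 | 2411 | 4127 | 16944 |
| From [5] | 3500 | – | 450 | 1600 | 3700 | – | 1400 | 2500 | 4200 | 17000 |
| $\epsilon$ | 0.024 | 0.072 | 0.30 | 0.216 | 0.03 | 0.15 | 0.108 | 0 | 0 | 0 |

*Table 3. Exclusive counts. The last row is the probability for a true $tc$ event to enter each category.*

Leptoquarks may also change the bottom and light quark rates, so we leave $N_b$ and $N_j$ free. We form four disjoint samples, with expected counts

$$
\mathbf n=\begin{pmatrix}n_{tt}+n_{tb}\\ n_{bb}\\ n_{cc}+n_{cj}\\ n_{jj}\end{pmatrix}
=\begin{pmatrix}0.72&0.0656&0.0096&0.0024\\ 0.09&0.64&0.01&0.0001\\ 0&0.022&0.61&0.0376\\ 0&0.0036&0.1296&0.8649\end{pmatrix}
\begin{pmatrix}N_t\\N_b\\N_c\\N_j\end{pmatrix}.\tag{4.5}
$$

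The first and third rows of the inverse matrix are

$$
\begin{aligned}
\mathbf w_t&=(1.4068,\,-0.1435,\,-0.0191,\,-0.0031),\\
\mathbf w_c&=(0.0072,\,-0.0572,\,1.6555,\,-0.0720).
\end{aligned}\tag{4.6}
$$

The estimators $\hat N_i=\mathbf w_i\cdot\mathbf n$ are unbiased for any $N_b$ and $N_j$. Their Poisson covariance is $\sum_aw_i^aw_{i'}^an_a$. With the SM values $\mathbf n=(7218,3735,6538,16944)$, the standard deviations and correlation are

$$
\sigma_t=119.9,\qquad \sigma_c=134.2,\qquad \rho=-0.006 .\tag{4.7}
$$

### 4.3 The direct search with the same inputs

For comparison, optimal weighting of the ten categories in Table 3 determines the number of exclusive $tc$ events with an error

$$
\Big(\sum\epsilon^2/n\Big)^{-1/2}=62.5 .
$$

A single coupling $C\in\{\mathcal V_h^{tc},\tau_\pm^{tc},\tau_\pm^{ct}\}$ produces $2N_0\Delta|sC|^2$ events, with the appropriate factor $\Delta$. Signal and background have the same distribution in $|z|$, so binning in $|z|$ adds nothing. The 95% CL limit is

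$$
|C|<\frac1s\sqrt{\frac{1.96\times62.5}{2N_0\Delta}} .\tag{4.8}
$$

This is our evaluation with the inputs of [5]. Their full fit also uses events with radiation and, for operators with quark doublets, down-type final states. For $\mathcal V_{RR}$, the radiative signal is $(1-\Delta_{RR})/\Delta_{RR}=0.24$ times the exclusive one. Including it, with the backgrounds tabulated in [5], changes Eq. (4.8) by about 1%.

## 5 Optimal observable

The usual optimal observable [19] is built for a specified signal. Here the ratio $y_t/y_c$ is unknown, so we optimize the significance in the least favorable case. Define

$$
W=\frac{\pm1}{\sqrt{2(1+\rho)}}\left(\frac{\hat N_t-N_t^{\rm SM}}{\sigma_t}+\frac{\hat N_c-N_c^{\rm SM}}{\sigma_c}\right),\tag{5.1}
$$

with the upper sign for $F=0$. The counts are large, so near the SM point $W$ is Gaussian with unit variance. The arithmetic–geometric mean inequality and Eq. (3.4) give

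$$
\langle W\rangle=\frac{y_t/\sigma_t+y_c/\sigma_c}{\sqrt{2(1+\rho)}}\ \ge\ \frac{\sqrt{y_ty_c}}{\sigma_*}\ \ge\ \frac{\mathcal N}{\sigma_*},\qquad
\sigma_*=\sqrt{\frac{(1+\rho)\sigma_t\sigma_c}{2}}=89.4 .\tag{5.2}
$$

No other test based on $\hat N_t$ and $\hat N_c$ can guarantee more. Section 3.2 provides a model with $y_ty_c=\mathcal N^2$ and $y_t/\sigma_t=y_c/\sigma_c$. Its full two-dimensional $\chi^2$ relative to the SM equals $\mathcal N^2/\sigma_*^2$. By the Neyman–Pearson lemma, no test separates that model from the SM better than $W$ does.

If the data agree with the SM, the expected limit is

$$
\boxed{\;\|B_+\|_1+\|B_-\|_1<1.96\,\sigma_*=175\;}\tag{5.3}
$$

We use 1.96 to match the conventional $\Delta\chi^2=3.84$. Since the test is one-sided, the actual confidence level is 97.5%.

### 5.1 Sensitivities

Every entry of a matrix is bounded in modulus by the trace norm. Equation (5.3) therefore has no flat direction. The limits in Table 4 hold simultaneously, for arbitrary phases.

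| Coupling | This work | Scale $\lvert C\rvert^{-1/2}$ (TeV) | Direct, Eq. (4.8) | Direct, Ref. [6] |
|---|---|---|---|---|
| $\mathcal V_{RR}$ | **1.8** | 235 | 10.4 | 7 |
| $\mathcal V_{LL}$ | **2.3** | 206 | 13.8 | 7 |
| $\mathcal V_{LR}$ | **4.7** | 146 | 11.8 | 7 |
| $\mathcal V_{RL}$ | 9.8 | 101 | 12.1 | – |
| $\mathcal S$, $F=2$ | **2.1** | 220 | 12.0 | – |
| $\mathcal T$, $F=2$ | **0.52** | 440 | 3.0 | – |
| $\mathcal S$, $F=0$ | 6.8 | 121 | 12.0 | – |
| $\mathcal T$, $F=0$ | 1.7 | 243 | 3.0 | – |

*Table 4. Expected 95% CL limits on the moduli of the $tc$ and $ct$ couplings, in units of $10^{-5}$ TeV$^{-2}=10^{-11}$ GeV$^{-2}$. The last four rows use the leptoquark relations $\mathcal S=-4\mathcal T$ ($F=2$) and $\mathcal S=4\mathcal T$ ($F=0$), in the direct search as well.*

The first three limits improve on [6] by factors of 3.9, 3.0 and 1.5. That analysis is at leading order, so its signal does not carry the suppression (4.3) included here.

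With identical detector inputs, the gain is close to six for $\mathcal V_{RR}$, $\mathcal V_{LL}$ and the $F=2$ scalar and tensor couplings. At our limit on $\mathcal V_{RR}$, the entire run would contain only five $tc$ events before any selection.

For $\mathcal V_{RL}$ and the $F=0$ scalar and tensor couplings, a direct search as efficient as [6] would do about as well or better. We claim no gain over it for these couplings.

The $5\sigma$ reach is $5/1.96$ times the entries of Table 4. In the same units:

- For $\mathcal V_{LL}$ it is 6.0, compared with 31.4 in [1].
- For $\mathcal T$ it is 1.3 ($F=2$) or 4.3 ($F=0$), compared with 8.39 in [1].

For the tensor benchmark of [1], $|\mathcal T|=7.24\times10^{-5}$ TeV$^{-2}$, Eq. (5.2) gives $\langle W\rangle\ge8.4$ for $F=0$ and $\langle W\rangle\ge27$ for $F=2$ at linear order. The weaker case reaches $5\sigma$ with 3.6 ab$^{-1}$, compared with 18 ab$^{-1}$ in [1]. Such a deviation would establish new physics, but showing that it violates flavor would still require the $tc$ channel.

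### 5.2 Accuracy of the projection

**Quadratic terms.** For $F=0$, the quadratic terms in Eq. (4.1) only increase the $t\bar t$ and $c\bar c$ excesses.

For $F=2$, write $x_h=s\mathcal V_h^{ii}\ge0$. Positivity gives $|s\tau_+^{ii}|^2\le x_{LL}x_{RR}$, and hence

$$
2\Delta_\tau|s\tau_+^{ii}|^2\le\Delta_{LL}x_{LL}^2+\Delta_{RR}x_{RR}^2 .
$$

The full deficit therefore satisfies

$$
-\delta N_i\ge\sum_{h=LL,RR}k_hx_h\Big(1-\frac{x_h}{a_h}\Big)+\sum_{h=LR,RL}k_hx_h\Big(1-\frac{x_h}{2a_h}\Big).\tag{5.4}
$$

The linearized condition $\langle W\rangle<1.96$ implies $k_hx_h<371$. In this region the corrections are below 5% for $LL$ and $RR$, and below 12% for $LR$. They can reach 50% for $RL$, so that entry of Table 4 is reliable only for $F=0$.

Flavor violating events enter the four samples only at second order and are neglected. For example, a $tc$ event adds on average 0.13 to $\hat N_t$ and $-0.001$ to $\hat N_c$.

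As in any linearized fit, the limits describe the region around the SM point. Distant solutions such as $x_{RR}=2a_{RR}$, which reverses the SM amplitude, need another measurement. That solution would lower the $RR$ rate by 33% at 3 TeV.

**Systematic errors.** Let $\hat N_t$ and $\hat N_c$ each carry a relative uncertainty $\delta$ from luminosity, tagging and the SM prediction. Full correlation is the worst case for $W$. It weakens the limits by the factor

$$
\left[1+\frac{\delta^2(N_t/\sigma_t+N_c/\sigma_c)^2}{2(1+\rho)}\right]^{1/2}=\sqrt{1+(106\,\delta)^2}.\tag{5.5}
$$

This is 1.13 for $\delta=0.5\%$ and 1.46 for $\delta=1\%$. Ref. [5] assumes an accuracy well below 1%. Our $\mathcal V_{RR}$ limit remains stronger than that of [6] up to $\delta\simeq3.5\%$.

Double logarithmic rates are used here only to forecast the sensitivity. An analysis of real data will need higher order SM predictions. We also neglect the single logarithms from running between the leptoquark masses and $\sqrt s$.

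## 6 Sensitivity with relaxed assumptions

**Additional scalar doublets.** These change only $\mathcal S$, which does not enter Eq. (4.4). Applying Eq. (3.4) to the leptoquark part leaves the limits on $\mathcal V$ and $\mathcal T$ unchanged, while the limit on $\mathcal S$ is lost. This covers the pure tensor benchmark of [1].

**Partial cancellations.** Any Hermitian matrices, whatever their origin, can be written as $G_\pm=P_\pm-P'_\pm$ with $P_\pm$ and $P'_\pm$ positive semidefinite. Suppose that $y_i[P']\le r\,y_i[P]$ for $i=t,c$ and some $r<1$, or that the same holds with $P$ and $P'$ exchanged. Equation (3.4) and the triangle inequality give

$$
\mathcal N\le(1+r)\sqrt{y_t[P]\,y_c[P]},\qquad |\delta N_i|\ge(1-r)\,y_i[P].
$$

The two shifts have the same sign, so Eq. (5.3) becomes

$$
\mathcal N<175\,\frac{1+r}{1-r}.\tag{6.1}
$$

The limit on $\mathcal V_{RR}$ remains stronger than that of [6] for $r<0.58$. A $Z'$ with purely off-diagonal quark couplings has $r=1$ and is not constrained by this method.

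**Leptoquarks of a common spin and either fermion number.** By Table 1, $G_+$ and $G_-$ are then each semidefinite, with opposite signs. Their effects can cancel in the total rate, but their angular distributions, $(1\pm z)^2$, differ.

Assume that the quark direction is known in a fraction $Q$ of events, independently of flavor, tag and angle. The two distributions have forward–backward asymmetries $\pm\xi$, where

$$
\xi=\frac{3z_0}{3+z_0^2}=0.726 .
$$

In sample $a$, let $d_a$ be the forward minus backward count of these events, divided by $Q\xi$. Then $(n_a\pm d_a)/2$ is an unbiased estimator of the $(1\pm z)^2$ component.

Poisson statistics give ${\rm Var}\,d_a=n_a/(Q\xi^2)$ and $|{\rm Cov}(n_a,d_a)|\le n_a$. The variance of each estimator is thus at most $\eta^2n_a$, with

$$
\eta=\frac12\sqrt{3+\frac1{Q\xi^2}} .\tag{6.2}
$$

Repeating Section 5 for each block, using Eq. (3.5), gives

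$$
\|B_+\|_1<175\,\eta,\qquad\|B_-\|_1<175\,\eta .\tag{6.3}
$$

Each limit holds at 97.5% CL, so they hold jointly at 95% CL.

For the illustrative value $Q=0.2$, $\eta=1.77$. In the units of Table 4, any set of scalar leptoquarks then obeys

$$
|\mathcal V^{tc}_{RR}|<3.2,\qquad |\mathcal V^{tc}_{LL}|<4.2,\qquad |\mathcal T^{tc}|\le\tfrac14\big(|\tau^{tc}_+|+|\tau^{tc}_-|\big)<3.9 .
$$

## 7 Summary and conclusion

Leptoquarks of a common fermion number shift all helicity contributions to $t\bar t$ and $c\bar c$ production in the same direction. The two rates therefore bound all eight complex $\mu\mu tc$ couplings through the sharp inequality (3.4). The resulting test needs neither beam polarization nor charge identification, and its limits improve as $\mathfrak L^{-1/2}$ rather than $\mathfrak L^{-1/4}$.

At 10 TeV and 10 ab$^{-1}$, the statistical limits on three vector couplings are 1.5 to 3.9 times stronger than the best direct projection known to us. The $5\sigma$ reach on the tensor coupling is about two to six times better than in [1].

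Direct $tc$ production remains necessary for new physics outside this class. A $tc$ signal that violated Eq. (3.4) would exclude every tree-level explanation built only from leptoquarks of one fermion number.

## Appendix A: Tree-level matching

Let $\psi=\mu$ for $F=0$ and $\psi=\mu^c$ for $F=2$. A scalar of mass $M$ with the interaction $\phi\,\bar u_i(\alpha_iP_R+\beta_iP_L)\psi+{\rm h.c.}$ generates

$$
\mathcal L=\frac1{M^2}\big[\bar u_i(\alpha_iP_R+\beta_iP_L)\psi\big]\big[\bar\psi(\alpha_j^*P_L+\beta_j^*P_R)u_j\big].
$$

We use the following Fierz identities and their $L\leftrightarrow R$ counterparts:

$$
\begin{aligned}
(\bar uP_R\psi)(\bar\psi P_Lu)&=-\tfrac12(\bar u\gamma^\alpha P_Lu)(\bar\psi\gamma_\alpha P_R\psi),\\
(\bar uP_R\psi)(\bar\psi P_Ru)&=-\tfrac12(\bar uP_Ru)(\bar\psi P_R\psi)-\tfrac18(\bar u\sigma^{\alpha\beta}P_Ru)(\bar\psi\sigma_{\alpha\beta}P_R\psi),\\
(\bar u\gamma^\alpha P_L\psi)(\bar\psi\gamma_\alpha P_Lu)&=(\bar u\gamma^\alpha P_Lu)(\bar\psi\gamma_\alpha P_L\psi).
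\end{aligned}
$$

For $\psi=\mu$, they give

$$
\mathcal V_{RL}=-\frac{\alpha\alpha^\dagger}{2M^2},\qquad\mathcal V_{LR}=-\frac{\beta\beta^\dagger}{2M^2},\qquad\mathcal S=4\mathcal T=-\frac{\alpha\beta^\dagger}{2M^2}.
$$

Hence $G_+=0$ and $G_-=-vv^\dagger$, with $v=(\alpha,\beta)/(\sqrt2M)$.

For $\psi=\mu^c$, charge conjugation leaves the scalar bilinear unchanged and reverses the sign of the tensor bilinear. It reverses both the sign and the chirality of the vector bilinear. Therefore

$$
\mathcal V_{LL}=\frac{\alpha\alpha^\dagger}{2M^2},\qquad\mathcal V_{RR}=\frac{\beta\beta^\dagger}{2M^2},\qquad-\mathcal S=4\mathcal T=\frac{\alpha\beta^\dagger}{2M^2},
$$

so $G_+=vv^\dagger$ and $G_-=0$.

Gauge invariance allows each vector leptoquark only one chirality in its muon–up-quark coupling. The interaction $U_\rho\,\alpha_i\bar u_i\gamma^\rho P_L\psi+{\rm h.c.}$ generates

$$
\mathcal L=-\frac{\alpha_i\alpha_j^*}{M^2}(\bar u_i\gamma^\rho P_Lu_j)(\bar\psi\gamma_\rho P_L\psi).
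$$

This gives $\mathcal V_{LL}=-\alpha\alpha^\dagger/M^2$ for $F=0$ and $\mathcal V_{RL}=+\alpha\alpha^\dagger/M^2$ for $F=2$. Exchanging $L$ and $R$ completes Table 1.
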